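\documentclass{amsart}
\usepackage{amsmath, amssymb, amsfonts}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Tr}{\mathrm{Tr}}
\numberwithin{equation}{section}

\title[All ideals in weakly ramified extensions]{Explicit Galois module structure of all ideals in\\ weakly ramified extensions of local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L/K$ be a weakly ramified finite Galois extension of complete discretely valued fields, with group $G$ and separable residue field extension. For every power $\PP_L^n$ of the maximal ideal of $L$ we give explicit generators over $\OO_K[G]$, find the minimal number of generators, and describe the associated order in closed form. We then determine exactly when $\PP_L^n$ is free over this order, and show that it is not even projective otherwise. In each free case we construct a generator and characterise all generators. There is no restriction on $G$, on the characteristic of $K$ or on its absolute ramification index. For finite residue fields, the cases $n\equiv 1 \bmod |G_1|$ and $n=0$ were treated by Johnston.
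\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a complete discretely valued field whose residue field $k$ has characteristic $p>0$. Let $L/K$ be a finite Galois extension with group $G$, and suppose that the residue field $\ell$ of $L$ is separable over $k$. Write $G_i$ for the ramification groups in the lower numbering. We assume throughout that $L/K$ is \emph{weakly ramified}, meaning that $G_2=1$. Our subject is the structure of an arbitrary fractional ideal $\PP_L^n$, both over $\OO_K[G]$ and over the associated order
\[
\A_n:=\{x\in K[G] \mid x\PP_L^n\subseteq \PP_L^n\}.
\]

Put $q=p^r=|G_1|$, $c=[G_0:G_1]$ and $E=L^{G_1}$. Given $n\in\Z$, define integers $d,b,m$ by
\begin{equation}\label{eq:dbm}
n+d=b=1+q(m-1), \qquad 0\leq d<q.
\end{equation}
A uniformizer $\pi_L$ of $L$ gives the usual homomorphisms
\[
\theta_0:G_0\longrightarrow \ell^{\times},\quad s\mapsto \overline{s(\pi_L)/\pi_L},
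\qquad
\theta_1:G_1\longrightarrow \ell,\quad \sigma\mapsto \overline{(\sigma(\pi_L)-\pi_L)/\pi_L^2}.
\]
The first has kernel $G_1$ and does not depend on $\pi_L$. The second is injective and depends on $\pi_L$ only up to a factor in $\ell^\times$. We set
\[
\chi=\theta_0^{\,b-1} \qquad\textrm{and}\qquad \Lambda=\theta_1(G_1)\subseteq \ell .
\]

For perfect $k$, K\"ock \cite[Th.\ 1.1]{Kock}, building on work of Ullom \cite{Ullom}, showed that $\PP_L^n$ is free over $\OO_K[G]$ precisely when $d=0$. For finite $k$ and $d=0$, Johnston \cite[Th.\ 1.1]{Johnston} produced an explicit generator, extending Kawamoto's construction \cite{Kawamoto} in the tame case. Our first theorem covers every $n$. Let
\[
N=\{\, b-p^i\lfloor d/p^i\rfloor \mid 0\leq i\leq r \,\}\setminus\{b\},
\]
so that $|N|$ is the number of non-zero digits of $d$ in base $p$.

\begin{theorem}\label{thm:group-ring}
Let $n\in\Z$, and let $\varepsilon$ and $\lambda_j$ be the explicit elements defined in \S\ref{sec:generators}.
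\begin{enumerate}[label=\rm{(\roman*)}]
\item $\PP_L^n$ is generated over $\OO_K[G]$ by $\varepsilon$ and the $\lambda_j$ with $j\in N$.
\item The minimal number of generators of $\PP_L^n$ over $\OO_K[G]$ is
\[
1+\max_{\mathcal{X}}\left\lceil \frac{|\{j\in N \mid \theta_0^{\,j}\in\mathcal{X}\}|}{|\mathcal{X}|}\right\rceil,
\]
where $\mathcal{X}$ runs over the $\Gal(\ell/k)$-orbits of powers of $\theta_0$. If $c=1$ this is $1+|N|$.
\item If $d=0$, the free generators of $\PP_L^n$ over $\OO_K[G]$ are exactly the $\delta\in\PP_L^n$ such that $\Tr_{L/E}(\delta)$ generates $\PP_E^m$ over $\OO_K[G/G_1]$.
\end{enumerate}
\end{theorem}

We turn to associated orders. For finite $k$ and $q>1$, Johnston \cite[Th.\ 1.2]{Johnston} proved that $\OO_L$ is free over $\A_0=\OO_K[G][\pi_K^{-1}\Tr_{G_0}]$; the abelian $p$-adic case is due to Byott \cite{Byott}. For general $n$, the closest earlier work concerns the case $G=G_1$ with $k$ perfect. There Byott, Childs and Elder \cite[\S 4]{BCE} used Galois scaffolds to describe $\A_n$ when $K$ has characteristic $p$. They showed that $\PP_L^n$ is free over $\A_n$ if and only if $2d\leq q$, and they also counted generators over $\A_n$ in the non-free case, which we do not attempt. Byott and Elder \cite{BE} carried this over to characteristic $0$ under additional hypotheses. Extensions of $p$-adic fields of degree $p$ are treated by Ferton \cite{Ferton} and Gil-Mu\~noz \cite{Gil}. Burns studied ideals in totally ramified abelian extensions of absolutely unramified $p$-adic fields \cite{Burns91}, and associated orders in $\Q_p[G]$ for abelian $G$ \cite{Burns00}.

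The next two theorems settle the problem for all weakly ramified extensions. We identify $\chi$ with its lift to a character of order prime to $p$ with values in $L^{G_0}$, and write $\Tr_\chi=\sum_{s\in G_0}\chi(s)^{-1}s$. We denote by $\|d\|_Q$ the distance from $d$ to the nearest multiple of $Q$.

\begin{theorem}\label{thm:orders}
If $d=0$ then $\A_n=\OO_K[G]$. Suppose that $d\geq 1$.
\begin{enumerate}[label=\rm{(\roman*)}]
\item Let $c>1$. If $\chi$ is $k$-valued then $\A_n=\OO_K[G]+\OO_K[G]\pi_K^{-1}\Tr_\chi$, and otherwise $\A_n=\OO_K[G]$.
\item Let $c=1$. Then $\A_n=\OO_K[G]+\sum_h\OO_K[G]\pi_K^{-1}x_h$. Here $h$ runs over the polynomials in $\ell[X]$ with $h(\Lambda)\subseteq k$ that satisfy
\begin{equation}\label{eq:degrees}
\deg h<\|d\|_q \quad\textrm{and, if } v_K(p)=1,\textrm{ also}\quad \deg h'<\|d\|_{q/p},
\end{equation}
and $x_h\in\OO_K[G_1]$ is any lift of $\sum_{\sigma\in G_1}h(\theta_1(\sigma))\sigma$.
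\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:free}
The ideal $\PP_L^n$ is free over $\A_n$ if and only if it is projective over $\A_n$, and this happens precisely in the following cases.
\begin{enumerate}[label=\rm{(\alph*)}]
\item $d=0$.
\item $d=1$ and $\chi$ is $k$-valued.
\item $d\geq2$, $c=1$, $\Lambda$ lies in a one-dimensional $k$-subspace of $\ell$, and either
\begin{itemize}
\item $v_K(p)\geq 2$ and $2d\leq q$, or
\item $v_K(p)=1$, $2d\leq q/p+2$ and $q\neq4$.
\end{itemize}
\item $d\geq 2$, $v_K(q)=1$, $d\equiv1\bmod c$ and $\chi$ is $k$-valued.
\end{enumerate}
With the notation of \S\ref{sec:generators}, a free generator is $\varepsilon$ in cases {\rm (a)--(c)}, and $\varepsilon+\lambda_n-\rho\Tr_{L/E}(\lambda_n)$ in case {\rm (d)}.
\end{theorem}

All the free generators are identified in Propositions \ref{prop:ordinary} and \ref{prop:exceptional}. Theorem \ref{thm:free} shows that the criterion $2d\leq q$ can fail for three separate reasons: tame inertia, the residue field extension, and an absolutely unramified base field. In particular, freeness is not determined by $K$, $n$ and the filtered group $G$ (Example \ref{ex:affine}). When $G=G_1$ and $K/\Q_p$ is finite and unramified, the question of freeness lies within the scope of \cite{Burns91}. We have not compared the two treatments in detail and claim no priority for the freeness criterion in that case.

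In \S\ref{sec:prelims} we prove Theorem \ref{thm:group-ring} (iii), which takes the place of the splitting lemma and the glueing steps of \cite{Johnston}. The main tool is the `expansion lemma' of \S\ref{sec:expansion}. It matches the ideals of $L$ with the spaces of polynomial functions of bounded degree on $\Lambda$. The rest of Theorem \ref{thm:group-ring} is deduced in \S\ref{sec:generators}. We compute associated orders over the inertia subfield in \S\ref{sec:p-ext} (for $c=1$) and \S\ref{sec:tame-part} (for $c>1$), and descend to $K$ in \S\ref{sec:descent}. Theorem \ref{thm:free} is proved in \S\ref{sec:proof}.

\subsection{Conventions and Notation}
Modules are left modules. The symbols $\OO_K$, $\PP_K$, $\pi_K$ and $v_K$ stand for the valuation ring, its maximal ideal, a uniformizer and the normalised valuation of $K$, and similarly for other fields. Thus $v_K(p)=\infty$ in characteristic $p$. The zero polynomial has degree $-\infty$. For $H\leq G$ we put $\Tr_H=\sum_{g\in H}g$. The notation above remains in force, together with the following.

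\medskip
\begin{tabular}{ll}
$I$, $W$, $\Gamma$ & the groups $G_0$, $G_1$ and $G/G_1=\Gal(E/K)$\\
$F$ & the inertia subfield $L^I$\\
$M$, $V_j$ & the modules $\PP_L^n$ and $\PP_L^j/\PP_L^{j+1}$\\
$J$ & the annihilator of $M/\pi_KM$ in $\ell[I]=\OO_F[I]/\pi_K\OO_F[I]$\\
$\mathfrak{w}$, $\mathfrak{r}$ & the kernels of $\OO_K[G]\to\OO_K[\Gamma]$ and $\OO_K[G]\to k[\Gamma]$
\end{tabular}
\medskip

\noindent
As $W$ is a normal $p$-subgroup, $\mathfrak{r}$ is nilpotent modulo $\pi_K$ and so lies in the Jacobson radical of $\OO_K[G]$. By comparison of ranks, a single element that generates $M$ over an order in $K[G]$ generates it freely.

\section{Preliminaries}\label{sec:prelims}

\subsection{Ramification and traces}
For $g\in G$, $s\in I$ and $\sigma\in W$ we have
\begin{equation}\label{eq:conj}
\theta_0(gsg^{-1})=g(\theta_0(s)) \quad\textrm{and}\quad \theta_1(s\sigma s^{-1})=\theta_0(s)\theta_1(\sigma).
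\end{equation}
The first formula follows on computing $\theta_0$ with the uniformizer $g(\pi_L)$, and the second is \cite[IV, \S 2, Prop.\ 9]{Serre}. In particular $\theta_0(I)$ acts freely on $\Lambda\setminus\{0\}$, so $q\equiv1\bmod c$.

The different of $L/E$ is $\PP_L^{2q-2}$ by \cite[IV, \S 1, Prop.\ 4]{Serre}. Hence $\Tr_W\PP_L^i=\PP_E^{2+\lfloor (i-2)/q\rfloor}$ by \cite[III, \S 3, Prop.\ 7]{Serre}, and therefore
\begin{equation}\label{eq:trace}
\Tr_W M=\Tr_W\PP_L^b=\PP_E^m=\PP_L^b\cap E, \qquad \Tr_W\PP_L^{b+1}=\PP_E^{m+1}.
\end{equation}
If $v_L(\delta)=b$ then $\PP_L^b=\OO_E\delta+\PP_L^{b+1}$. Thus
\begin{equation}\label{eq:trace-val}
v_L(\delta)=b \quad\Longrightarrow\quad v_E(\Tr_W\delta)=m.
\end{equation}

\subsection{A trace criterion}
The following is Theorem \ref{thm:group-ring} (iii). Its proof is a relative form of an argument for $p$-groups found in \cite{CO} and \cite[\S 5]{Johnston}.

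\begin{prop}\label{prop:trace}
An element $\delta\in\PP_L^b$ generates $\PP_L^b$ over $\OO_K[G]$ if and only if $\Tr_W\delta$ generates $\PP_E^m$ over $\OO_K[\Gamma]$. In particular, every element of valuation $b$ generates $\PP_L^b$ freely over $\OO_E[W]$.
\end{prop}

\begin{proof}
Since $\Tr_W$ is central, necessity follows from \eqref{eq:trace}. Conversely, suppose that $\Tr_W\delta$ is a generator, and consider the map $k[G]\to\PP_L^b/\pi_K\PP_L^b$ sending $1$ to the class of $\delta$. If its kernel is non-zero, then the kernel contains a non-zero element fixed by the $p$-group $W$. Such an element is the reduction of $\Tr_Wx$ for some $x\in\OO_K[G]\setminus\mathfrak{r}$. Then
\[
x\Tr_W\delta\in\pi_K\PP_L^b\cap E=\pi_K\PP_E^m,
\]
which is impossible as $\Tr_W\delta$ is a free generator. So the map is injective, and hence bijective by a dimension count. Now apply Nakayama's Lemma. The last assertion is the case $K=E$, in view of \eqref{eq:trace-val}.
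\end{proof}

\begin{remark}
The separability of $\ell/k$ is necessary here: without it, no non-zero fractional ideal $\mathfrak{I}$ of a Galois extension $L/K$ is free over $\OO_K[G]$. Indeed, a composition series of a Sylow $p$-subgroup of $G$ then has a step $H\lhd H'$ for which $L^H/L^{H'}$ has an inseparable residue field extension of degree $p$. This step has ramification index $1$ and zero residual trace, so the trace map $\mathfrak{I}^H\to\mathfrak{I}^{H'}$ is not surjective. It would be surjective if $\mathfrak{I}$ were free.
\end{remark}

\subsection{The tamely ramified subextension}\label{subsec:tame}
We recall Kawamoto's construction \cite{Kawamoto}, in a form valid for any residue field. As $E/F$ is a totally and tamely ramified Galois extension of degree $c$, the field $F$ contains the $c$th roots of unity, and by Hensel's Lemma we can choose $\pi_E$ with $\pi_E^c=u\pi_K$ for some $u\in\OO_F^\times$. Let $K'$ be the Galois closure of $F(u^{1/c})$ over $K$; it is unramified over $K$. Let $\beta\in\OO_{K'}$ lift a normal basis element of the residue field extension of $K'/K$, so that $\OO_{K'}=\OO_K[\Gal(K'/K)]\beta$ by Nakayama's Lemma. Put
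\[
\varpi=\pi_E/u^{1/c},\qquad E'=EK'=K'(\varpi),\qquad \alpha=1+\varpi+\cdots+\varpi^{c-1}.
\]

\begin{prop}\label{prop:tame}
For every $j\in\Z$, the element $\gamma_j:=\Tr_{E'/E}(\varpi^j\alpha\beta)$ is a free generator of $\PP_E^j$ over $\OO_K[\Gamma]$.
\end{prop}

\begin{proof}
Since $\varpi^c=\pi_K$, the group $U=\Gal(E'/K(\varpi))$ restricts isomorphically to $\Gal(K'/K)$. Hence $\OO_K[U]\cdot\varpi^j\alpha\beta=\OO_{K'}\varpi^j\alpha$. The group $C'=\Gal(E'/K')$ acts on $\varpi^j,\ldots,\varpi^{j+c-1}$ through its $c$ distinct characters, whose idempotents lie in $\OO_{K'}[C']$. Therefore
\[
\OO_K[\Gal(E'/K)]\cdot\varpi^j\alpha\beta=\OO_{K'}[C']\cdot\varpi^j\alpha=\bigoplus_{i=0}^{c-1}\OO_{K'}\varpi^{j+i}=\PP_{E'}^j.
\]
Finally, $\Tr_{E'/E}$ maps $\PP_{E'}^j$ onto $\PP_E^j$ because $E'/E$ is unramified.
\end{proof}

\section{An expansion lemma for wild inertia}\label{sec:expansion}

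In this section we assume that $q>1$. The polynomial $\phi(X)=\prod_{w\in\Lambda}(X-w)$ is additive, so its derivative is a non-zero constant. Comparing coefficients of $X^{q-1}$ in the Lagrange interpolation formula for $X^j$ on $\Lambda$ gives
\begin{equation}\label{eq:power-sums}
\sum_{w\in\Lambda}w^j=0 \quad (0\leq j\leq q-2), \qquad \sum_{w\in\Lambda}w^{q-1}\neq0 .
\end{equation}
Every element of $\ell[W]$ has the form
\[
[h]:=\sum_{\sigma\in W}h(\theta_1(\sigma))\sigma
\]
for a unique $h\in\ell[X]$ of degree less than $q$. We have $\sigma[h(X)]=[h(X-\theta_1(\sigma))]$. So for $0\leq a\leq q$ the space
\[
\mathcal{P}_a:=\{[h]\mid \deg h<a\}
\]
is an ideal of $\ell[W]$ of dimension $a$. Let $\mathfrak{I}_a$ be its inverse image in $\OO_E[W]$.

The ring $R=\OO_L/\PP_L^q$ is an algebra over $\OO_E/\PP_E=\ell$. Let $t\in R$ be the image of $\pi_L$; it is nilpotent.

\begin{lemma}\label{lem:expansion}
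For each $i\in\Z$ there is a power series $H_i\in R[[T]]$ such that, for all $\sigma\in W$, the image of $\sigma(\pi_L^i)/\pi_L^i$ in $R$ is $H_i(\theta_1(\sigma)t)$.
\end{lemma}

\begin{proof}
Put $\xi=\pi_L^{-1}$ and $y_\sigma=\xi-\sigma(\xi)$. Then $y_\sigma$ lies in $\OO_L$ and has residue $\theta_1(\sigma)$. If $g$ is the minimal polynomial of $\xi$ over $E$, then
\[
P(Y):=\prod_{\sigma\in W}(Y-y_\sigma)=(-1)^qg(\xi-Y)=\sum_{j=1}^qg_jY^j
\]
lies in $\OO_L[Y]$ and reduces to $\phi$. We argue as one usually does with ramification polynomials. The coefficient $g_j$ is an $E$-linear combination of $1,\xi,\ldots,\xi^{q-j}$. The non-zero terms of this combination have distinct valuations modulo $q$, so each of them is integral. The coefficients of $\xi,\ldots,\xi^{q-j}$ therefore lie in $\PP_E$, and $g_j\in\OO_E+\PP_L^j$. It follows that the image of $P$ in $R[Y]$ is
\[
\phi(Y)+S(tY) \quad\textrm{for some } S\in TR[T].
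\]

Since $\phi'(0)+tS'(T)$ is a unit of $R[[T]]$, Hensel's Lemma provides $\eta\in TR[[T]]$ with $\phi(\eta)+S(T+t\eta)=0$. Let $w=\theta_1(\sigma)$ and $y=w+\eta(wt)\in R$. As $\phi$ is additive and $\phi(w)=0$, we have $\phi(y)+S(ty)=0$. Thus $y$ and the image of $y_\sigma$ are roots of $P$ in $R$ lifting the same simple root $w$ of $\phi$, and so they are equal. Now $\sigma(\xi)/\xi=1-\pi_Ly_\sigma$, so we may take $H_i=(1-T-t\eta)^{-i}$.
\end{proof}

\begin{prop}\label{prop:ideals}
If $v_L(\delta)=b$ and $0\leq a\leq q$, then $\PP_L^{b-a}=\pi_E^{-1}\mathfrak{I}_a\cdot\delta$.
\end{prop}

\begin{proof}
Let $x\in\mathfrak{I}_a$ have reduction $[h]$, and write $H_i=\sum_sH_{i,s}T^s$. By Lemma \ref{lem:expansion}, the image of $(x\cdot\pi_L^i)/\pi_L^i$ in $R$ is
\[
\sum_{s\geq0}H_{i,s}t^s\sum_{w\in\Lambda}h(w)w^s .
\]
By \eqref{eq:power-sums} the inner sum vanishes for $s<q-a$. Hence $x\cdot\pi_L^i\in\PP_L^{i+q-a}$ for all $i$. The $\pi_L^i$ with $i\geq b$ span $\PP_L^b$ over $\OO_E$, so $\mathfrak{I}_a\cdot\delta\subseteq\PP_L^{b+q-a}$. By Proposition \ref{prop:trace}, both sides are $\OO_E$-submodules of colength $q-a$ in $\PP_L^b=\OO_E[W]\cdot\delta$. They are therefore equal.
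\end{proof}

\section{The explicit description of generators}\label{sec:generators}

We use the following elements.
\begin{itemize}
\item Let $\gamma_j=\Tr_{E'/E}(\varpi^j\alpha\beta)$, as in \S\ref{subsec:tame}.
\item Let $\rho=\pi_L/\Tr_{L/E}(\pi_L)$, where $\pi_L$ is any uniformizer of $L$.
\item Let $\varepsilon=\rho\gamma_m$.
\item For $j\in\Z$, let $\lambda_j=\rho^j\gamma_j$.
\end{itemize}
Note that $\Tr_W\rho=1$, and that $v_L(\rho)=1-q$ by \eqref{eq:trace-val}.

\begin{lemma}\label{lem:generators}
The element $\varepsilon$ is a free generator of $\PP_L^b$ over $\OO_K[G]$, and the class of $\lambda_j$ generates $V_j$ over $k[\Gamma]$.
\end{lemma}

\begin{proof}
We have $\varepsilon\in\PP_L^b$ and $\Tr_W\varepsilon=\gamma_m$, so the first claim follows from Propositions \ref{prop:trace} and \ref{prop:tame}. For $g\in G$, write $g(\rho)=a\rho+y$ with $a\in\OO_E$ and $y\in\PP_L^{2-q}$. Applying $\Tr_W$ gives $a\equiv1\bmod\PP_E$, whence $g(\rho)/\rho\equiv1\bmod\PP_L$. So multiplication by $\rho^j$ is a $G$-equivariant isomorphism $\PP_E^j/\PP_E^{j+1}\to V_j$. This gives the second claim.
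\end{proof}

\begin{prop}\label{prop:top}
Let $D=M/\PP_L^b$.
\begin{enumerate}[label=\rm{(\roman*)}]
\item The map $\Tr_W$ and the projection $M\to D$ induce an isomorphism
\[
M/\mathfrak{r}M\cong \PP_E^m/\pi_K\PP_E^m\oplus D/\mathfrak{r}D .
\]
\item Filter $D/\mathfrak{r}D$ by the images of the $\PP_L^j$ with $n\leq j\leq b$. The $j$th graded piece is $V_j$ if $j\in N$, and is zero otherwise.
\end{enumerate}
\end{prop}

\begin{proof}
The sequence $\PP_L^b/\mathfrak{r}\PP_L^b\to M/\mathfrak{r}M\to D/\mathfrak{r}D\to0$ is exact. The composite of its first map with $\Tr_W$ is an isomorphism onto $\PP_E^m/\pi_K\PP_E^m$, since it takes the free generator $\varepsilon$ to the free generator $\gamma_m$. This proves (i).

For (ii) we may assume that $d\geq1$. Both $\pi_E$ and $\pi_K$ annihilate $D$, so $D$ is an $\ell[W]$-module and $\mathfrak{r}D=\sum_{\sigma\in W}(\sigma-1)D$. Proposition \ref{prop:ideals} gives an isomorphism of $\ell[W]$-modules $\mathcal{P}_d\cong D$ that takes $\mathcal{P}_a$ to $\PP_L^{b-a}/\PP_L^b$ for each $a\leq d$. Under it, $\mathfrak{r}D$ corresponds to the span of the polynomials
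\[
(X+w)^a-X^a=\sum_{s<a}\binom{a}{s}w^{a-s}X^s \qquad (w\in\Lambda,\ a<d).
\]
The functions $w\mapsto w^i$ with $0\leq i<q$ are linearly independent on $\Lambda$. So this span has as a basis those $X^s$ for which $p\nmid\binom{a}{s}$ for some $a$ with $s<a<d$.

By Lucas' Theorem, the least $a>s$ with $p\nmid\binom as$ is $s+p^i$, where $p^i$ is the exact power of $p$ dividing $s+1$. So a monomial $X^s$ with $s<d$ is missing from the basis if and only if $d<s+1+p^i$. This is equivalent to $s+1=p^{i'}\lfloor d/p^{i'}\rfloor$ for some $i'$. As $X^s$ corresponds to an element of valuation $b-s-1$, we obtain (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:group-ring}]
Part (iii) has been proved. Part (i) follows from Lemma \ref{lem:generators}, Proposition \ref{prop:top} (ii) and Nakayama's Lemma.

For (ii), note that $\ell\otimes_k\ell$ is a product of copies of $\ell$ permuted simply transitively by $G/I$. Hence $\ell\otimes_kV_j$ is the $\ell[\Gamma]$-module induced from the character $\theta_0^j$ of $I/W$, a group of order prime to $p$. It follows that $V_j$ is projective over $k[\Gamma]$. By the Noether--Deuring Theorem and \eqref{eq:conj}, we have $k[\Gamma]\cong\bigoplus_{j=0}^{c-1}V_j$, and $V_i\cong V_j$ whenever $\theta_0^i$ and $\theta_0^j$ lie in the same orbit $\mathcal{X}$. If they lie in different orbits, restriction to $I/W$ shows that $V_i$ and $V_j$ have no common composition factor.

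Proposition \ref{prop:top} now gives $M/\mathfrak{r}M\cong k[\Gamma]\oplus\bigoplus_{j\in N}V_j$. This module is a quotient of $k[\Gamma]^s$ if and only if
\[
|\mathcal{X}|+|\{j\in N\mid\theta_0^j\in\mathcal{X}\}|\leq s|\mathcal{X}| \quad\textrm{for every orbit }\mathcal{X}.
\]
Nakayama's Lemma completes the proof.
\end{proof}

\section{Totally ramified $p$-extensions}\label{sec:p-ext}

The ideal $J$ depends only on the totally ramified extension $L/F$ and on $n$. In this section we compute it when $c=1$ and $d\geq1$. Thus $I=W$, $E=F$ and $q>1$.

\begin{prop}\label{prop:J-wild}
If $c=1$ and $d\geq1$, then $J$ consists of the elements $[h]$ for which $h\in\ell[X]$ satisfies \eqref{eq:degrees}.
\end{prop}

The condition on $h'$ arises because a lift of $\phi$ to characteristic $0$ is no longer additive. Choose a monic lift $\Phi(X)=\sum_{j=0}^ra_jX^{p^j}\in\OO_F[X]$ of $\phi$, so that $a_0$ is a unit. Define
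\[
\Omega_j(Z,X)=\frac{(Z+X)^{p^j}-Z^{p^j}-X^{p^j}}{p}\in\Z[Z,X], \qquad \Omega=\sum_{j=1}^ra_j\Omega_j .
\]
Then $\Phi(Z+X)=\Phi(Z)+\Phi(X)+p\,\Omega(Z,X)$ in either characteristic.

Put $Q=q/p$. Raising $(Z+X)^Q\equiv Z^Q+X^Q \bmod p$ to the $p$th power gives a congruence modulo $p^2$, which shows that $\Omega_r(Z,X)\equiv\Omega_1(Z^Q,X^Q)\bmod p$. Writing bars for reductions, we thus have
\begin{equation}\label{eq:Omega}
\overline{\Omega}(Z,X)=\overline{\Omega}_1(Z^Q,X^Q)+(\textrm{terms of total degree at most } Q).
\end{equation}
Moreover, $\overline{\Omega}_1(Y,1)=\sum_{j=1}^{p-1}(-1)^{j-1}Y^j/j$ is a truncation of $\log(1+Y)$.

\begin{lemma}\label{lem:carry}
Let $h\in\ell[X]$ with $\deg h<\min(d,q-d)$, and for $0\leq i<d$ put
\[
B_i(Z)=\sum_{w\in\Lambda}h'(Z+w)\,\overline{\Omega}(Z,w)\,w^i .
\]
Then each $B_i$ has degree less than $q$. All the $B_i$ have degree less than $d$ if and only if $\deg h'<\|d\|_Q$.
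\end{lemma}

\begin{proof}
We may assume that $h'\neq0$. Let $\tau=\deg h'$, so that $\tau+1<\min(d,q-d)$. The polynomial $h'(Z+X)\overline{\Omega}(Z,X)X^i$ has total degree $s+q-1$, where $s=\tau+i+1<q$. By \eqref{eq:power-sums} and \eqref{eq:Omega}, we have $\deg B_i\leq s$, and the coefficient of $Z^s$ in $B_i$ is a non-zero constant times
\[
\kappa_s:=\textrm{the coefficient of $Z^s$ in } (1+Z)^\tau\,\overline{\Omega}_1(Z^Q,1).
\]
Write $d=d_1Q+d_0$ with $0\leq d_0<Q$, so that $\|d\|_Q=\min(d_0,Q-d_0)$.

Suppose first that $\tau<\min(d_0,Q-d_0)$. Then $\tau+i\leq(d_1+1)Q-2$. A monomial $Z^\mu X^\nu$ of $\overline{\Omega}$ contributes to $B_i$ a polynomial of degree at most $\mu+\tau$. By \eqref{eq:power-sums} this contribution vanishes unless $\tau+i+\nu\geq q-1$, which forces $\nu>q-(d_1+1)Q$. We claim that then $\mu\leq d_1Q$. If the monomial occurs in $\overline{\Omega}_1(Z^Q,X^Q)$, this holds because $\mu=q-\nu$ is a multiple of $Q$. Otherwise $\mu,\nu\leq Q$, so the inequality for $\nu$ gives $d_1\geq p-1\geq1$, and the claim holds again. Hence $\deg B_i\leq d_1Q+\tau<d$.

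Now suppose that $\tau\geq\min(d_0,Q-d_0)$. Every integer $s$ in the interval $[d,d+\tau]$ has the form $\tau+i+1$ with $0\leq i<d$. It therefore suffices to find such an $s$ with $\kappa_s\neq0$. Write $\tau=\tau_1Q+\tau_0$ and $s=s_1Q+s_0$ with $0\leq\tau_0,s_0<Q$. In characteristic $p$ we have $(1+Z)^\tau=(1+Z)^{\tau_0}(1+Z^Q)^{\tau_1}$. Over $\Q$, the $(\tau_1+1)$st derivative of $(1+Y)^{\tau_1}\log(1+Y)$ is $\tau_1!/(1+Y)$. Consequently
\begin{equation}\label{eq:kappa}
\kappa_s=\pm\binom{\tau_0}{s_0}\frac{\tau_1!\,(s_1-\tau_1-1)!}{s_1!} \qquad\textrm{whenever } \tau_1<s_1<p .
\end{equation}
If $[d,d+\tau]$ contains a multiple $s$ of $Q$, then $\tau<s<q$ gives $\tau_1<s_1<p$, and $\kappa_s\neq0$ by \eqref{eq:kappa}. If it does not, then $\tau<Q-d_0$. In that case $\tau_1=0$ and $\tau\geq d_0$, and $d_1\geq1$ because $\tau<d$. So $s=d_1Q+\tau$ lies in the interval, and $\kappa_s=\pm1/d_1\neq0$.
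\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:J-wild}]
Let $x\in\OO_F[W]$ have reduction $[h]$, with $\deg h<q$. By Proposition \ref{prop:ideals}, $M$ is isomorphic to $\mathfrak{I}_d$. So $[h]\in J$ if and only if $x\mathfrak{I}_d\subseteq\pi_K\mathfrak{I}_d$.

For $w\in\Lambda$, let $\sigma_w=\theta_1^{-1}(w)$ and let $\tilde w\in\OO_F$ be the root of $\Phi$ lifting $w$. The element $y_i=\sum_w\tilde w^i\sigma_w^{-1}$ lifts $[(-X)^i]$, so $\mathfrak{I}_d$ is generated by $\pi_K,y_0,\ldots,y_{d-1}$. The condition $x\pi_K\in\pi_K\mathfrak{I}_d$ says that $\deg h<d$. The coefficient of the identity in $xy_i$ reduces to $\sum_wh(w)w^i$. If $\deg h\geq q-d$, this is non-zero for $i=q-1-\deg h<d$, by \eqref{eq:power-sums}. Thus the condition
\[
\deg h<\min(d,q-d)=\|d\|_q
\]
is necessary, and we assume it from now on. It remains to decide when $xy_i\in\pi_K\mathfrak{I}_d$ for all $i<d$.

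We may take $x=\sum_wH(\tilde w)\sigma_w$, where $H\in\OO_F[X]$ is a lift of $h$ of the same degree. For $v,w\in\Lambda$ we have $\Phi(\tilde v+\tilde w)=p\,\Omega(\tilde v,\tilde w)$, while $\Phi'\equiv a_0\bmod\pi_K$. Taylor expansion of $\Phi$ at $\tilde v+\tilde w$ gives
\[
\widetilde{v+w}\equiv\tilde v+\tilde w-pa_0^{-1}\Omega(\tilde v,\tilde w) \bmod \pi_K^2 .
\]
The coefficient of $\sigma_v$ in $xy_i$ is $\sum_wH(\widetilde{v+w})\tilde w^i$. Modulo $\pi_K^2$, it is therefore congruent to
\begin{equation}\label{eq:coefficient}
A_i(\tilde v)-pa_0^{-1}\sum_{w\in\Lambda}H'(\tilde v+\tilde w)\,\Omega(\tilde v,\tilde w)\,\tilde w^i,
\end{equation}
where $A_i(Z)=\sum_wH(Z+\tilde w)\tilde w^i$. We have $\deg A_i<d$. Since $\deg h+i\leq q-2$, we also have $A_i\in\pi_K\OO_F[Z]$ by \eqref{eq:power-sums}. Hence $\sum_vA_i(\tilde v)\sigma_v$ lies in $\pi_K\mathfrak{I}_d$, as does all of $\pi_K^2\OO_F[W]$.

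If $v_K(p)\geq2$, it follows from \eqref{eq:coefficient} that $xy_i\in\pi_K\mathfrak{I}_d$. If $v_K(p)=1$, it follows that $xy_i\in\pi_K\mathfrak{I}_d$ if and only if $[B_i]\in\mathcal{P}_d$, and Lemma \ref{lem:carry} finishes the proof.
\end{proof}

\section{Totally ramified extensions with a tame part}\label{sec:tame-part}

By the Schur--Zassenhaus Theorem, $W$ has a complement $C$ in $I$. For a power $\psi$ of $\theta_0$, lifted to $F$, let $e_\psi=c^{-1}\sum_{s\in C}\psi(s)^{-1}s\in\OO_F[C]$ be the corresponding idempotent. Then $\Tr_\chi=c\,e_\chi\Tr_W$.

The group $C$ acts on $\PP_E^j/\PP_E^{j+1}$ through $\theta_0^{qj}$, and this equals $\chi=\theta_0^{q(m-1)}$ only if $j\equiv m-1\bmod c$. So for any $c\geq1$ we obtain from \eqref{eq:trace} that
\begin{equation}\label{eq:twisted-trace}
\Tr_\chi M=e_\chi\PP_E^m\subseteq\PP_E^{m-1+c}\subseteq\pi_K\PP_L^{b-1}.
\end{equation}

\begin{prop}\label{prop:J-tame}
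If $c>1$ and $d\geq1$, then $J$ is spanned over $\ell$ by the reduction of $\Tr_\chi$.
\end{prop}

\begin{proof}
This reduction lies in $J$ by \eqref{eq:twisted-trace}. Conversely, let $x\in\OO_F[I]$ satisfy $xM\subseteq\pi_KM$.

Let $\psi\neq\chi$ be a power of $\theta_0$. As $q\equiv1\bmod c$, we have $\psi=\theta_0^j$ for some $j=b+qi$ with $0\leq i\leq c-2$. Then $\delta=e_\psi\pi_L^j$ has valuation $j$, so it generates $\PP_L^j$ freely over $\OO_E[W]$ by Proposition \ref{prop:trace}. Write $xe_\psi=x_\psi e_\psi$ with $x_\psi\in\OO_F[W]$. Since $n+qc>b+q(c-1)\geq j+q$, we have
\[
x_\psi\delta=x\delta\in\PP_L^{n+qc}\subseteq\pi_E\PP_L^j .
\]
Hence the coefficients of $x_\psi$ lie in $\PP_E\cap F=\PP_F$.

The reduction $\overline{x}$ therefore satisfies $\overline{x}=\overline{x}e_\chi$, and so $\overline{x}s=\chi(s)\overline{x}$ for all $s\in C$. The same argument applies to every conjugate of $C$. These conjugates generate $I$: if $1\neq s\in C$, then $\theta_1(s\sigma s^{-1}\sigma^{-1})=(\theta_0(s)-1)\theta_1(\sigma)$ by \eqref{eq:conj}, so the commutators $s\sigma s^{-1}\sigma^{-1}$ with $\sigma\in W$ exhaust $W$. Thus $\overline{x}s=\chi(s)\overline{x}$ for all $s\in I$, which makes $\overline{x}$ a multiple of the reduction of $\Tr_\chi$.
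\end{proof}

\section{Descent from the inertia subfield}\label{sec:descent}

Put $J_k=J\cap k[I]$. The next lemma is in the spirit of Berg\'e's treatment of associated orders of induced lattices \cite{Berge}.

\begin{lemma}\label{lem:descent}
We have $\pi_K\A_n\subseteq\OO_K[G]$ and
\[
\pi_K\A_n/\pi_K\OO_K[G]=\bigoplus_ggJ_k,
\]
where $g$ runs over representatives of $G/I$. Moreover, $\A_n\varepsilon=M$ if and only if $\dim_kJ_k=d$.
\end{lemma}

\begin{proof}
We have $\pi_K\A_n\varepsilon\subseteq\pi_KM\subseteq\PP_L^b=\OO_K[G]\varepsilon$, which gives the inclusion. Hence $\pi_K\A_n/\pi_K\OO_K[G]$ is the annihilator of $M/\pi_KM$ in $k[G]$, and this contains each $gJ_k$.

Conversely, suppose that $x=\sum_ggx_g$ lies in the annihilator, where $x_g\in k[I]$. The group $G$ acts semilinearly on the $\ell$-vector space $M/\pi_KM$. So for $y\in M/\pi_KM$ and all $a\in\ell$ we have
\[
0=x(ay)=\sum_gg(a)\cdot gx_gy .
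\]
The representatives $g$ induce distinct automorphisms of $\ell$, and these are linearly independent over $\ell$. Thus $x_gy=0$ for all $g$ and $y$, that is, $x_g\in J_k$.

Finally, the $\OO_K$-modules $\A_n\varepsilon/\PP_L^b\subseteq M/\PP_L^b$ have lengths $[\ell:k]\dim_kJ_k$ and $[\ell:k]d$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:orders}]
If $d=0$ then $M=\OO_K[G]\varepsilon$, so $\A_n=\OO_K[G]$. Part (ii) follows from Lemma \ref{lem:descent} and Proposition \ref{prop:J-wild}. For (i) we use Proposition \ref{prop:J-tame} instead. As the coefficient of the identity in $\Tr_\chi$ is $1$, the space $J_k$ is spanned by the reduction of $\Tr_\chi$ if $\chi$ is $k$-valued, and is zero otherwise. In the former case the lift of $\chi$ takes values in $\OO_K$, by Hensel's Lemma.
\end{proof}

We shall also need to know when $\mathcal{P}_d$ is defined over $k$. This space is a Reed--Solomon code, and recovering the evaluation points of such a code from its words of minimal weight is a familiar device (see \cite{SS}).

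\begin{lemma}\label{lem:rational}
Suppose that $2\leq d\leq q-2$. Then $\mathcal{P}_d$ is spanned over $\ell$ by $\mathcal{P}_d\cap k[W]$ if and only if $\Lambda$ lies in a one-dimensional $k$-subspace of $\ell$.
\end{lemma}

\begin{proof}
If $\Lambda\subseteq kv$, then the elements $[(X/v)^i]$ with $i<d$ lie in $k[W]$ and span $\mathcal{P}_d$.

Conversely, suppose that $\mathcal{P}_d$ has a basis in $k[W]$. Let $S\subseteq\Lambda$ have $d-1$ elements, and put $h_S=\prod_{a\in S}(X-a)$. The elements of $\mathcal{P}_d$ whose coefficients at $\theta_1^{-1}(S)$ vanish form the line spanned by $[h_S]$. This line is defined over $k$, so $h_S(v)/h_S(w)\in k$ for all $v,w\in\Lambda\setminus S$.

Let $v,w\in\Lambda$ be linearly independent over $\F_p$; we must show that $v/w\in k$. Choose a set $S_0\subseteq\Lambda$ of $d-2$ elements avoiding $0,v,w,v+w$. Dividing the ratio for $S=S_0\cup\{0\}$ by the ratio for $S=S_0\cup\{v+w\}$ gives $(v/w)^2\in k$. If $p=2$, then $v/w\in k$ because $\ell/k$ is separable. If $p$ is odd, the pair $v+w,w$ also gives $(1+v/w)^2\in k$, and again $v/w\in k$.
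\end{proof}

\section{Proof of Theorem \ref{thm:free}}\label{sec:proof}

Write $\A=\A_n$. Let $\mathfrak{n}$ be the kernel of $\A\to K[\Gamma]$, and let $M_0$ be the kernel of $\Tr_W$ on $M$. The order $\A$ preserves $\Tr_WM=\OO_K[\Gamma]\gamma_m$, so $\A/\mathfrak{n}=\OO_K[\Gamma]$. Hence every generator $\delta$ of $M$ over $\A$ satisfies
\begin{equation}\label{eq:trace-condition}
\OO_K[\Gamma]\cdot\Tr_W\delta=\PP_E^m .
\end{equation}

\begin{lemma}\label{lem:projective}
If $M$ is projective over $\A$, then $\mathfrak{n}M=M_0$.
\end{lemma}

\begin{proof}
We have $\mathfrak{n}\varepsilon\subseteq\mathfrak{n}M\subseteq M_0$, and the outer terms both have $\OO_K$-rank $|G|-|\Gamma|$. So $M_0/\mathfrak{n}M$ is a torsion submodule of $M/\mathfrak{n}M$. The latter is projective over $\OO_K[\Gamma]$, and hence torsion-free.
\end{proof}

We call $M$ \emph{exceptional} if $d\geq1$, $v_K(q)=1$ and $\chi$ is $k$-valued. The last condition is automatic when $c=1$.

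\subsection{Ideals that are not exceptional}
For $G=G_1$ the following lemma amounts to the indecomposability of $M$, a question studied for abelian $p$-extensions by Vostokov \cite{Vostokov}. We give a direct proof.

\begin{lemma}\label{lem:radical}
If $M$ is not exceptional, then $\mathfrak{n}$ lies in the Jacobson radical of $\A$.
\end{lemma}

\begin{proof}
It suffices to show that $\mathfrak{n}$ is nilpotent modulo $\pi_K\A$. If $\A=\OO_K[G]$ then $\mathfrak{n}=\mathfrak{w}$ and this is clear. By Theorem \ref{thm:orders} we may therefore assume that $d\geq1$ and that $\chi$ is $k$-valued. Then $v_K(q)\geq2$.

Suppose that $c>1$. The element $z=\pi_K^{-1}\Tr_\chi$ is central by \eqref{eq:conj}, and $z^2=\pi_K^{-1}qcz\in\pi_K\A$. So the ideal $\mathfrak{r}\A+z\A$ is nilpotent modulo $\pi_K\A$. This ideal contains $\mathfrak{n}$, because $\A=\OO_K[G]+\OO_K[G]z$ and the image of $z$ in $K[\Gamma]$ lies in $\pi_K\OO_K[\Gamma]$.

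Suppose that $c=1$. Put $\mathfrak{B}=\A\cap K[W]$ and $\mathfrak{b}=\mathfrak{n}\cap K[W]$. Lemma \ref{lem:descent} gives $\A=\bigoplus_gg\mathfrak{B}$, and hence $\mathfrak{n}=\bigoplus_gg\mathfrak{b}$. Here $\mathfrak{b}$ is a proper ideal of $\mathfrak{B}$ normalised by $G$. It is thus enough to show that the commutative order $\mathfrak{B}$ is local. As $\OO_K$ is complete, this means that $\mathfrak{B}$ has no idempotent $\iota=\sum_\sigma\iota_\sigma\sigma$ other than $0$ and $1$.

Assume that there is one. Then $K$ has characteristic $0$, and $\iota$ is the sum of the idempotents of $s$ characters of the elementary abelian group $W$. Replacing $\iota$ by $1-\iota$ if necessary, we may assume that $0<s\leq q/2$. Each $\iota_\sigma$ lies both in $q^{-1}\Z[\zeta_p]$ and in $\pi_K^{-1}\OO_K$. As $\Z[\zeta_p]$ has only one prime above $p$, it follows that $p\iota_\sigma\in\Z[\zeta_p]$.

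The coefficient $\iota_1=s/q$ is not integral. So by Theorem \ref{thm:orders} the reduction of $\pi_K\iota$ is $[h]$ for a non-zero $h$ of degree less than $q/2$. Hence more than $q/2$ of the $\iota_\sigma$ are non-zero. On the other hand, under every complex embedding of $\Q(\zeta_p)$ we have
\[
\sum_\sigma|p\iota_\sigma|^2=p^2\sum_\sigma\iota_\sigma\iota_{\sigma^{-1}}=p^2\iota_1\leq p^2/2 .
\]
By the inequality of arithmetic and geometric means, the average of $|a|^2$ over the embeddings is at least $1$ for each non-zero $a\in\Z[\zeta_p]$. Averaging therefore gives $q/2<p^2/2$, so $q=p$. But then $s/p\in\pi_K^{-1}\OO_K$ forces $v_K(q)=1$, a contradiction.
\end{proof}

\begin{prop}\label{prop:ordinary}
If $M$ is not exceptional, then the following are equivalent:
\begin{enumerate}[label=\rm{(\roman*)}]
\item $M$ is projective over $\A$;
\item the free generators of $M$ over $\A$ are exactly the $\delta\in M$ satisfying \eqref{eq:trace-condition};
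\item $M=\A\varepsilon$;
\item one of the conditions {\rm (a), (b), (c)} of Theorem \ref{thm:free} holds.
\end{enumerate}
\end{prop}

\begin{proof}
Assume (i), and let $\delta$ satisfy \eqref{eq:trace-condition}. By Lemma \ref{lem:projective} we have $M=\A\delta+M_0=\A\delta+\mathfrak{n}M$. So $M=\A\delta$ by Lemma \ref{lem:radical} and Nakayama's Lemma, and (ii) holds. Clearly (ii) implies (iii), and (iii) implies (i).

By Lemma \ref{lem:descent}, (iii) says that $\dim_kJ_k=d$. This holds when $d=0$. When $c>1$ and $d\geq1$, Proposition \ref{prop:J-tame} shows that it is equivalent to (b). When $c=1$ and $d=1$, it holds by Proposition \ref{prop:J-wild}.

There remains the case $c=1$ and $d\geq2$. Here $J\subseteq\mathcal{P}_d$, and $k$-linearly independent elements of $k[W]$ remain independent over $\ell$. So (iii) holds if and only if $J=\mathcal{P}_d$ and $\mathcal{P}_d$ is spanned by $\mathcal{P}_d\cap k[W]$. By Proposition \ref{prop:J-wild}, the equality $J=\mathcal{P}_d$ requires $2d\leq q$, and is equivalent to this inequality if $v_K(p)\geq2$. Given $2d\leq q$, Lemma \ref{lem:rational} converts the spanning condition into the condition on $\Lambda$ in (c).

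Finally, let $v_K(p)=1$. Then $Q=q/p$ is at least $p$, since $M$ is not exceptional. The inequality $2d\leq Q+2$ in (c) implies $2d\leq q$, so we may assume the latter. Then $J=\mathcal{P}_d$ if and only if $j-1<\|d\|_Q$, where $j$ is the largest integer less than $d$ and prime to $p$. There are three cases.
\begin{itemize}
\item If $2d\leq Q+1$, then $q\neq4$ and $j-1\leq d-2<\min(d,Q-d)$, so the inequality holds.
\item If $2d=Q+2$, then $p=2$ and $\|d\|_Q=d-2$. The inequality holds if and only if $d-1=q/4$ is even, that is, $q\neq4$.
\item If $2d\geq Q+3$, then $Q\neq2$. So $\lfloor Q/2\rfloor+1$ is prime to $p$, and it is less than $d$. Hence $j-1\geq\lfloor Q/2\rfloor\geq\|d\|_Q$, and the inequality fails.
\end{itemize}
Thus (iii) is equivalent to (iv).
\end{proof}

\subsection{Exceptional ideals}
Suppose that $M$ is exceptional, so that $q=p$ is a uniformizer of $K$. With the notation of \S\ref{sec:tame-part}, we have $e_\chi\in\OO_K[C]$, and
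\[
z=(pc)^{-1}\Tr_\chi=p^{-1}e_\chi\Tr_W
\]
is a central idempotent of $K[G]$. Theorem \ref{thm:orders} gives $\A=\OO_K[G]+\OO_K[G]z$; when $c=1$ this is because only constants satisfy \eqref{eq:degrees}.

\begin{prop}\label{prop:exceptional}
Let $M$ be exceptional. If $d\not\equiv1\bmod c$, then $M$ is not projective over $\A$. If $d\equiv1\bmod c$, then $\delta\in M$ is a free generator over $\A$ if and only if it satisfies \eqref{eq:trace-condition} and the class of $(1-z)\delta$ generates $V_n$ over $k[\Gamma]$.
\end{prop}

\begin{proof}
The element $e_\chi(1-z)=e_\chi-z$ lies in $\mathfrak{n}$, so $\mathfrak{n}=\mathfrak{w}+\OO_K[G](e_\chi-z)$. For $y\in M$, the element $y-\rho\Tr_Wy$ lies in $M_0$ and is congruent to $y$ modulo $\PP_L^b$. Hence $M_0$ maps onto $V_n$. The group $C$ acts on $V_n$ through $\theta_0^n=\chi\theta_0^{1-d}$. So $e_\chi$ acts on $V_n$ as the identity if $d\equiv1\bmod c$, and as zero otherwise.

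Suppose that $d\not\equiv1\bmod c$. Then $d\geq2$, so $zM\subseteq\PP_L^{b-1}\subseteq\PP_L^{n+1}$ by \eqref{eq:twisted-trace}. Both $\mathfrak{w}$ and $e_\chi$ also map $M$ into $\PP_L^{n+1}$. Hence $\mathfrak{n}M\subseteq\PP_L^{n+1}$, and so $\mathfrak{n}M\neq M_0$. By Lemma \ref{lem:projective}, $M$ is not projective.

Suppose that $d\equiv1\bmod c$. If $M=\A\delta$, then \eqref{eq:trace-condition} holds and
\[
M_0\subseteq(1-z)M=\OO_K[G](1-z)\delta,
\]
so $(1-z)\delta$ generates $V_n$. Conversely, let $\delta$ satisfy both conditions. Since $N=\{n\}$, Proposition \ref{prop:top} identifies $M/\mathfrak{r}M$ with $\PP_E^m/\pi_K\PP_E^m\oplus V_n$. The image of $e_\chi(1-z)\delta$ has first component zero, and its second component generates $V_n$. The first component of the image of $\delta$ generates the first summand. By Nakayama's Lemma these two elements of $\A\delta$ generate $M$ over $\OO_K[G]$, so $M=\A\delta$.
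\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
If $M$ is not exceptional, then (d) cannot hold and Proposition \ref{prop:ordinary} gives the result.

Let $M$ be exceptional. Then (a) and (c) cannot hold, while (b) or (d) holds exactly when $d\equiv1\bmod c$. By Proposition \ref{prop:exceptional}, it remains to check the stated generators. If $d=1$, then $\dim_kJ_k=1$ and $M=\A\varepsilon$ by Lemma \ref{lem:descent}. If $d\geq2$, put $\delta=\varepsilon+\lambda_n-\rho\Tr_W\lambda_n$. Then $\Tr_W\delta=\gamma_m$, and $(1-z)\delta\equiv\lambda_n\bmod\PP_L^{n+1}$ by \eqref{eq:twisted-trace}. So $\delta$ is a free generator by Lemma \ref{lem:generators} and Proposition \ref{prop:exceptional}.
\end{proof}

\begin{example}\label{ex:affine}
Let $\ell/k$ be an extension of finite fields, let $\Lambda\subseteq\ell$ be a Galois-stable additive subgroup, and let $\Delta\leq\ell^\times$ preserve $\Lambda$. Let $G$ be the group of automorphisms of $L=\ell((\xi^{-1}))$ generated by $\Gal(\ell/k)$ and the substitutions $\xi\mapsto a\xi+w$ with $a\in\Delta$ and $w\in\Lambda$. Then $L$ is weakly ramified over $K=L^G$, with $\theta_0(G_0)=\Delta$ and $\theta_1(G_1)=\Lambda$.
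\begin{enumerate}[label=\rm{(\roman*)}]
\item Take $k=\F_2$, $\ell=\Lambda=\F_4$ and $\Delta=\F_4^\times$, so that $G\cong S_4$. Then $\PP_L^n$ is free over $\A_n$ if and only if $n\equiv0,1,5$ or $9\bmod12$. In particular, freeness does not depend on $d$ alone.
\item Take $k=\F_4$, $\ell=\F_{64}$ and $\Delta=1$, and let $u\in\ell^\times$ have order $9$. The two choices $\Lambda=\F_4u$ and $\Lambda=\{au+a^2u^2\mid a\in\F_4\}$ give $A_4$-extensions of isomorphic base fields with the same ramification filtration. The ideal $\PP_L^{-1}$ is free over its associated order for the first choice, but not for the second.
\end{enumerate}
\end{example}

\end{document}
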